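# Exact results on anisotropy in the absorption spectrum and the density of states of two-dimensional Frenkel excitons with Gaussian diagonal disorder

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine, without the coherent potential approximation, how anisotropy affects Frenkel excitons on square, rectangular and triangular lattices with Gaussian diagonal disorder of variance $\sigma^2$. At weak disorder the absorption line has the same shape on all these lattices if and only if the second largest interaction is much greater than $\sigma^{4/3}$. We prove a power-law bound on the deviation from this shape, uniform in the anisotropy. Apart from errors that vanish as a power of $\sigma$, a small anisotropy $\delta$ changes the integrated density of states by at least a multiple of $\delta$. It changes the integrated absorption by a multiple of $\delta^2\ln(1/\sigma)$, through a red shift that eventually exceeds the line width. At strong disorder both changes are of order $\delta^2/\sigma^2$. We also obtain inequalities between lattices that hold for every $\sigma$.

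Keywords: Frenkel exciton; anisotropic lattices; Gaussian disorder; absorption line shape; density of states

## 1. Introduction

Avgin and Huber [1] used the coherent potential approximation (CPA) to compute the absorption and the density of states of disordered Frenkel excitons on square, rectangular and triangular lattices. Their curves indicated that anisotropy reshapes the density of states while leaving the absorption almost unchanged. The square lattice could be checked against finite-array data [2]. No such check was available for the other lattices, and the calculation carries no error estimate. Related work includes Halperin's solution for white noise in one dimension [3], the CPA treatment of white noise in two dimensions [4], and line-width scaling laws for anisotropic dipolar lattices [5].

The closest rigorous result is due to Gu, Komorowski and Ryzhik [6]. For an isotropic continuum model and short rescaled times, they expressed the white-noise limit of the averaged wave function through the self-intersection local time of Brownian motion. Our limiting line is, up to a shift, their expression at zero momentum. The passage from lattice to continuum has been studied for the associated heat equation [7], and the continuum density of states was constructed in [8]. These works keep the dispersion law fixed and give no error bound for the absorption line.

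In this paper we obtain such a bound for all the lattices of [1] at once. We then find the exact anisotropy at which the common line shape is lost, and we compare the responses of the two spectra. The conclusion of [1] thereby becomes a quantitative theorem for the exact model, with limits on its validity.

We label the sites by $\mathbb Z^2$ and put $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(-1,-1)$. Measured from the optical edge, the energy of the ideal exciton is

$$\varepsilon(k)=2\sum_{a=1}^3J_a(1-\cos k\cdot e_a),\qquad J_a\ge0,\quad \sum_aJ_a=1. \tag{1}$$

Any two of the $e_a$ form a basis, so permuting the $J_a$ only relabels the sites. We take $J_1\ge J_2\ge J_3$ when convenient. The Hamiltonian is $H=\varepsilon+V$, where functions of $k$ act as Fourier multipliers and $V(x)=\sigma\xi_x$ with independent standard Gaussians $\xi_x$.

Let $u$ be the normalized constant vector on an $N\times N$ torus. The absorption $F$ and the density of states $\rho$ are the probability distributions with Fourier transforms

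$$\hat F(t)=\lim_{N\to\infty}\mathbb E\,(u,e^{-itH}u),\qquad \hat\rho(t)=\lim_{N\to\infty}N^{-2}\,\mathbb E\operatorname{Tr}e^{-itH}. \tag{2}$$

We write $\mathcal A(E)$ and $\mathcal N(E)$ for their integrals up to energy $E$. Expanding in the interaction gives

$$\hat F(t)=e^{-2it}\sum_{m\ge0}i^m\sum_{m\text{-step paths}}\Big(\prod J\Big)\int_{t_0+\dots+t_m=t}\exp\Big(-\frac{\sigma^2}2\sum_xT_x^2\Big), \tag{3}$$

where the paths start at the origin and $T_x$ is the total time spent at $x$. For $\hat\rho$ only closed paths are kept. Paths with $m<N$ do not feel the torus, so the finite-size error in (2) is at most $2\sum_{m\ge N}(2|t|)^m/m!$.

Below, $c$ and $C$ are positive absolute constants that may change from line to line. For $\sigma\le1/10$ we put $\ell=\ln(1/\sigma)$ and write $X\lesssim Y$ for $X\le C\ell^CY$.

## 2. Square lattice

The square lattice has $J=(\frac12,\frac12,0)$. Its line will serve as the reference for the other lattices, so we leave $J$ general, with $J_2>0$.

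The quadratic part of (1) is $q(k)=\sum_aJ_a(k\cdot e_a)^2=k\cdot Mk$, with determinant $D=J_1J_2+J_2J_3+J_3J_1$. Thus $J_1J_2\le D\le3J_1J_2$. For $|k_1|,|k_2|\le\pi$, elementary bounds on the cosine give

$$\tfrac4{\pi^2}(J_1k_1^2+J_2k_2^2)\le\varepsilon\le q\le3(J_1k_1^2+J_2k_2^2),\qquad q-\varepsilon\le Cq^2/J_2 . \tag{4}$$

We introduce a width, a position and a small parameter:

$$\Gamma=\frac{\sigma^2}{4\pi\sqrt D},\qquad E_c=-\sigma^2\int\frac{d^2k}{(2\pi)^2}\frac1{\varepsilon(k)+\Gamma},\qquad \mu=\frac{\Gamma}{J_2}. \tag{5}$$

Note that $\Gamma\ge\sigma^2/8$ and that $\mu$ is comparable to $\sigma^2/J_2^{3/2}$.

Let $\mathcal L$ be the Landau variable, defined by $\mathbb Ee^{-\tau\mathcal L}=\tau^\tau$ for $\tau>0$. Let $\Xi$ be an independent copy of the renormalized self-intersection local time of planar Brownian motion [9]. This is the centered integral of $\delta(B_s-B_r)$ over $0<r<s<1$. We denote by $\Phi$ the distribution function of

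$$\mathcal L+1-\gamma_E-2\pi\,\Xi , \tag{6}$$

where $\gamma_E$ is Euler's constant.

The Fourier transform of $\mathcal L$ is $\exp(i\tau\ln|\tau|-\pi|\tau|/2)$, and $\Xi$ has finite variance. The transform $\hat\Phi$ of (6) and its derivative are therefore integrable, so $\Phi'(y)$ and $y\Phi'(y)$ are bounded. Like $\mathcal L$, the variable (6) has infinite mean.

**Theorem 1.** *(i) Along any sequence of lattices and disorder strengths with $\mu\to0$, we have $\mathcal A(E_c+\Gamma y)\to\Phi(y)$.*

*(ii) For every $J$ with $J_2>0$ and every $\sigma\le1/10$,*

$$\sup_y|\mathcal A(E_c+\Gamma y)-\Phi(y)|\le C\mu^{1/6}\ell^C. \tag{7}$$

For the square lattice $\Gamma=\sigma^2/2\pi$, and the error is at most $C\sigma^{1/3}\ell^C$.

The proof of (i) uses the walk $X$ that makes each jump $\pm e_a$ at rate $J_a$. Continuing (3) to imaginary time gives

$$Z(t)=\int e^{-tE}F(dE)=\mathbb E\,e^{\sigma^2I_t},\qquad I_t=\iint_{0<r<s<t}\mathbf 1\{X_r=X_s\}\,dr\,ds. \tag{8}$$

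By (4) and $J_1\ge1/3$, the return probability $p_s=\int e^{-s\varepsilon}d^2k/(2\pi)^2$ satisfies

$$\sigma^2p_s\le C\Gamma/s,\qquad p_s\le Cs^{-1/2}. \tag{9}$$

The next lemma follows the dyadic method of Varadhan and Le Gall [9]. We give the proof because the constants must not depend on $J$.

**Lemma 1.** *Suppose that $\sigma^2\int_0^\infty se^{-s/t'}p_s\,ds\le at'/t$ for all $0<t'\le t$. Then, for $|b|a\le c$,*

$$\mathbb E\exp[b\sigma^2(I_t-\mathbb EI_t)]\le e^{Cb^2a^2}.$$

*Proof.* Put $t_n=2^{-n}t$. Cut the domain in (8) into the squares $[(2j-2)t_n,(2j-1)t_n]\times[(2j-1)t_n,2jt_n]$, with $n\ge1$ and $1\le j\le2^{n-1}$. Let $\alpha_{nj}$ be their contributions to $\sigma^2I_t$. For fixed $n$ these are independent. Each is distributed as $\sigma^2\sum_xT_xT'_x$ for two independent walks of duration $t_n$.

Set $G(x)=\int_0^\infty e^{-ms/t_n}\mathbb P(X_s=x)\,ds$. Ordering the times of the visits bounds $\mathbb E\,T_{x_1}\cdots T_{x_m}$ by $e^m$ times a sum of $m!$ products of $m$ factors $G$. Since $\sum_xG(x)^2=\int se^{-ms/t_n}p_s\,ds$, Minkowski's inequality gives

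$$\mathbb E\alpha_{nj}^m\le(m!)^2e^{2m}\Big(\sigma^2\sum_xG(x)^2\Big)^m\le m!\,(e^22^{-n}a)^m .$$

Hence $U_n=\sum_j(\alpha_{nj}-\mathbb E\alpha_{nj})$ satisfies $\mathbb EU_n^2\le C2^{-n}a^2$. It also satisfies $\mathbb Ee^{bU_n}\le\exp(C2^{-n}b^2a^2)$ for $2^{-n}|b|a\le c$. Hölder's inequality with weights proportional to $2^{-n/2}$ completes the proof. ∎

*Proof of Theorem 1(i).* Put $t=\tau/\Gamma$, so that Lemma 1 applies with $a=C\tau$. Rescale by $Y_s=\sqrt{\Gamma/2}\,M^{-1/2}X_{s/\Gamma}$ and $p=\sqrt{2/\Gamma}\,M^{1/2}k$. The characteristic exponent of $Y$ is $\kappa(p)=\varepsilon(k)/\Gamma$. By (4), $\kappa(p)\ge c|p|^2$ on the rescaled Brillouin zone, and $\kappa(p)\to|p|^2/2$ as $\mu\to0$. Thus $Y$ converges in law to Brownian motion, and the zone expands to the plane.

In these variables each $\alpha_{nj}$ is distributed as

$$2\pi\int\frac{d^2p}{(2\pi)^2}L(p)\overline{L'(p)},\qquad L(p)=\int_0^{2^{-n}\tau}e^{ip\cdot Y_s}ds,$$

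with $L'$ an independent copy. The part with $|p|\le K$ is a continuous functional of the path. The second moment of the rest is a constant times $\iint_{|p|,|p'|>K}|\mathbb EL(p)\overline{L(p')}|^2$. Ordering the two times gives, for $\tau\le1$,

$$|\mathbb EL(p)\overline{L(p')}|\le\frac{C}{1+\kappa(p-p')}\Big(\frac1{1+\kappa(p)}+\frac1{1+\kappa(p')}\Big).$$

Since $\kappa$ is periodic, that second moment is at most $C/K^2$, uniformly in $J$ and $\sigma$.

Any finite set of the $\alpha_{nj}$ therefore converges jointly, with the means, to its Brownian counterpart. The centered Brownian terms sum to a variable distributed as $2\pi\tau\Xi$ [9]. The bound on $\mathbb EU_n^2$ controls the omitted levels, so $\sigma^2(I_t-\mathbb EI_t)$ converges in law to $2\pi\tau\Xi$. For small $\tau$, Lemma 1 gives convergence of the exponential moments.

The same rescaling shows that $\sigma^2\Gamma^{-2}p_{s/\Gamma}\to1/s$. By (9) and dominated convergence,

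$$\sigma^2\mathbb EI_t+tE_c=\int_0^\infty\frac{\sigma^2p_{s/\Gamma}}{\Gamma^2}\big[(\tau-s)_+-\tau e^{-s}\big]ds\;\longrightarrow\;\tau(\ln\tau+\gamma_E-1).$$

Thus $e^{tE_c}Z(t)$ converges to the Laplace transform of (6) on an interval $0<\tau<\tau_0$. The continuity theorem, applied after an exponential tilt, gives vague convergence of the rescaled lines. The limit has mass one, which proves (i). ∎

Convergence of Laplace transforms does not supply a useful rate. For (ii) we work in real time. We eliminate the large momenta by the Feshbach method and use an exact scale invariance of what remains.

*Proof of Theorem 1(ii).* Put $\theta=\mu^{1/3}$ and $f_\sigma(\tau)=e^{i\tau E_c/\Gamma}\hat F(\tau/\Gamma)$. We first show that, at fixed $J$,

$$|f_\sigma(\tau)-f_{\sigma/2}(\tau)|\lesssim\theta(1+|\tau|). \tag{10}$$

The left side is at most 2, and $\theta\ge c\sigma^{2/3}$. We may therefore assume that $|\tau|\le1/\sigma$, that $\sigma$ is small, and that $\theta$ is below any fixed power of $1/\ell$.

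*Momentum sums.* Take a torus with $\sigma^{-5}\le N\le\sigma^{-6}$. The finite-size error in (2) is then smaller than any power of $\sigma$. Choose $\omega\in[\theta^{-2}/4,\theta^{-2}]$ and put $\Omega=\omega\Gamma$, so that $\Gamma/\Omega\le4\theta^2$ and $\Omega/J_2\le\theta$. Let $P$ project on the momenta with $q(k)\le\Omega$, and set

$$Q=1-P,\qquad w=(\varepsilon+\Gamma)^{-1/2},\qquad r=Q\varepsilon^{-1/2}.$$

Write $\langle g\rangle=N^{-2}\sum_kg(k)$. Counting momenta with (4) gives $\sigma^2\langle\mathbf 1_{\varepsilon\le E}\rangle\le C\Gamma E$ for $E\ge\Gamma$. Dyadic summation yields

$$\sigma^2\langle w^2\rangle+\sigma^2\langle r^2\rangle\le C\Gamma\ell,\qquad\sigma^2\langle r^4\rangle\le C\theta^2,\qquad\sigma^2\langle P\rangle\le C\Gamma\Omega,\qquad\|r\|^2\le C/\Omega. \tag{11}$$

Define $s_Q=\sigma^2\langle r^2\rangle$ and $s_P=\sigma^2\langle P/(q+\Gamma)\rangle$. Then

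$$|s_Q+s_P+E_c|\le C\theta\Gamma. \tag{12}$$

Indeed, replacing the integral in (5) by a sum costs $C\sigma^2/(N\Gamma^2)\le C\sigma\Gamma$. Replacing $\varepsilon+\Gamma$ by $\varepsilon$ on $Q$ costs $C\theta^2\Gamma$. Replacing $\varepsilon$ by $q$ on $P$ costs $C\Gamma\Omega/J_2$.

*Norm bounds.* We use the following inequality [10]. For fixed matrices $M_x$ with at most $n$ rows and columns,

$$\mathbb P\Big(\Big\|\sum_x\xi_xM_x\Big\|\ge y\Big)\le2ne^{-y^2/2v},\qquad v=\max\Big(\Big\|\sum_xM_xM_x^*\Big\|,\Big\|\sum_xM_x^*M_x\Big\|\Big). \tag{13}$$

Black, Drogin and Hernández [11] used bounds of this kind for the Anderson model inside the band. For real multipliers $g$ and $h$, (13) gives

$$\|gVh\|^2\le C\ell\sigma^2\big(\|g\|^2\langle h^2\rangle+\|h\|^2\langle g^2\rangle\big), \tag{14}$$

both in expectation and with probability at least $1-\sigma^{10}$. Put $\Lambda=\ell^3\Gamma$. Outside an event of probability $3\sigma^{10}$, which contributes negligibly to (2), we obtain

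$$\pm V\le\tfrac14(\varepsilon+\Lambda),\qquad\|rVr\|\lesssim\theta,\qquad\|rVP\|^2\lesssim\Gamma. \tag{15}$$

We also need a bound on the centered second-order term $W=Vr^2V-s_Q$, namely

$$\mathbb E\|wWw\|\lesssim\theta. \tag{16}$$

Let $V'$ be an independent copy of $V$. The pair $V_\pm=(V\pm V')/\sqrt2$ has the same law as $(V,V')$, and $W=\mathbb E[V_+r^2V_-+V_-r^2V_+\mid V]$. The left side of (16) is thus at most $2\mathbb E\|wVr^2V'w\|$.

Given $V'$, this operator is the Gaussian series $\sigma\sum_x\xi_x(w\mathbf 1_x)b_x^*$ with $b_x=wV'r^2\mathbf 1_x$. Its variance parameter obeys

$$v\le\sigma^2\Gamma^{-1}\max_x\|b_x\|^2+\sigma^2\langle w^2\rangle\|wV'r^2\|^2 .$$

By (13) and a union bound, $\mathbb E\max_x\|b_x\|^2\lesssim\sigma^2\langle w^2\rangle\langle r^4\rangle$. By (14), $\mathbb E\|wV'r^2\|^2\lesssim\theta^2/\Gamma$. Hence $\mathbb Ev\lesssim\theta^2$, and one more use of (13) proves (16).

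*Elimination of large momenta.* Assume (15), so that $\|rVr\|\le\frac12$. Put $S=P+S_1$ with $S_1=-r(1+rVr)^{-1}rVP$. Then $QHS=0$, and

$$HS=H_1:=P(\varepsilon+V)P-PVr(1+rVr)^{-1}rVP .$$

We compare $H_1$ with

$$H_*=P(q+V+E_c+s_P)P .$$

By (15), the last term of $H_1$ equals $-P(s_Q+W)P$ up to an operator of norm $\lesssim\theta\Gamma$. By (4), $0\le P(q-\varepsilon)\le C\theta\varepsilon$. Together with (12), these facts give

$$\|w(H_1-H_*)w\|\lesssim\theta+\|wWw\|. \tag{17}$$

Let $\psi=e^{-it_1H}u$ and $\phi=e^{-it_2H_*}u$, for arbitrary times. Energy conservation and the first bound in (15) give $(\psi,(\varepsilon+\Lambda)\psi)\le\frac53\Lambda$ and $(\phi,(q+\Lambda)\phi)\le\frac53\Lambda$. Consequently

$$\|w^{-1}\psi\|+\|w^{-1}\phi\|\lesssim\sqrt\Gamma,\qquad\|S_1^*\psi\|\le2\|rVP\|\,\|rw\|\,\|w^{-1}\psi\|\lesssim\theta^2 .$$

The same bound in (15) gives $\|H_*\phi\|=\|H_*u\|\lesssim\sqrt{\Gamma\Omega}\lesssim\Gamma/\theta$.

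Now consider $\chi(s)=(u,e^{-i(t-s)H}Se^{-isH_*}u)$. We have $\chi(t)=(u,e^{-itH_*}u)$ and $|\chi(0)-(u,e^{-itH}u)|\lesssim\theta^2$. Its derivative has the form

$$\chi'=i(\psi,(H_1-H_*)\phi)-i(S_1^*\psi,H_*\phi),$$

so $|\chi'|\lesssim\Gamma(\theta+\|wWw\|)$. Integrating, averaging and using (16), we find

$$|f_\sigma(\tau)-\mathbb E(u,e^{-i\tau h}u)|\lesssim\theta(1+|\tau|),\qquad h=(H_*-E_cP)/\Gamma. \tag{18}$$

*Scale invariance.* Label the momenta by $k_n=2\pi n/N$. The matrix $h$ is indexed by the $n$ with $q(k_n)/\Gamma\le\omega$, and

$$h_{nn'}=\Big(\frac{q(k_n)}\Gamma+\frac{s_P}\Gamma\Big)\delta_{nn'}+\frac{\sigma}{N\Gamma}\zeta_{n-n'} .$$

Both components of each such $k_n$ are at most 1 in modulus, so the differences $n-n'$ do not wrap around the zone. The $\zeta_n$ that occur are therefore standard Gaussians, complex for $n\ne0$, and independent except for $\zeta_{-n}=\overline{\zeta_n}$.

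Under $(\sigma,N)\to(\sigma/2,2N)$ at fixed $\omega$, the width $\Gamma$ is divided by 4. The quantities $q(k_n)/\Gamma$, $s_P/\Gamma$ and $\sigma/(N\Gamma)$ are unchanged, and hence so is the law of $h$. The choices $N=\lceil16\sigma^{-5}\rceil$ and $\omega=\theta^{-2}$ are admissible for both systems. Thus (18) proves (10).

*Summation.* Add (10) over $\sigma,\sigma/2,\sigma/4,\dots$. The errors are summable because $\mu$ is divided by 4 at each step. Part (i) identifies the limit, so

$$|f_\sigma(\tau)-\hat\Phi(\tau)|\lesssim\theta(1+|\tau|).$$

Esseen's inequality [12] bounds the left side of (7) by

$$\frac1\pi\int_{-T}^T\frac{|f_\sigma-\hat\Phi|}{|\tau|}d\tau+\frac{24\max\Phi'}{\pi T}.$$

For $|\tau|\le\sigma^2$ we use $|\hat\Phi-1|\le C|\tau|^{1/2}$ and $|f_\sigma-1|\le C|\tau|/\sigma$. The latter holds because $F$ has mean zero and variance $\sigma^2$, and $|E_c|\le C\Gamma\ell$. This range contributes $O(\sigma)$. Taking $T=\theta^{-1/2}$ gives (7). ∎

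## 3. Rectangular lattice

In the notation of [1], the rectangular lattice has interactions $(\lambda,1,0)/(1+\lambda)$. We first ask how anisotropic it can be before the line changes shape, allowing any shift and rescaling of the energy axis.

**Theorem 2.** *Consider a sequence of lattices (1) with $\sigma_n\to0$. There exist $a_n\in\mathbb R$ and $b_n>0$ with $\mathcal A_n(a_n+b_ny)\to\Phi(y)$ if and only if $J_2/\sigma^{4/3}\to\infty$ along the sequence.*

*Proof.* The condition is equivalent to $\mu\to0$, so it is sufficient by Theorem 1(i).

Suppose instead that $J_2\le K\sigma^{4/3}$ along a subsequence, and put $t=s\sigma^{-4/3}$. By the second bound in (9), Lemma 1 applies with $a=Cs^{3/2}$, and $\sigma^2\mathbb EI_t\le Cs^{3/2}$. Keeping only walks that jump along $\pm e_1$ gives $p_{t'}\ge ce^{-4J_2t'}(1+t')^{-1/2}$. With Jensen's inequality we obtain

$$c_Ks^{3/2}\le\ln Z(s\sigma^{-4/3})\le Cs^{3/2} \tag{19}$$

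for each fixed $0<s\le s_0$ and all large $n$.

Let $U_n=E/\sigma^{4/3}$, with $E$ distributed according to $F$. It has mean zero, and (19) bounds an exponential moment of its negative part. Hence $\mathbb E|U_n|$ is bounded, and a subsequence converges in law to an integrable variable $U$. For $s<s_0$, the bounds (19) pass to $\ln\mathbb Ee^{-sU}$, so $U$ is not constant.

If the required $a_n,b_n$ existed, the convergence of types theorem [12] would make $U$ an affine image of (6). This is impossible, since (6) has infinite mean. ∎

We next compare the two spectra at small anisotropy. Let $\nu$ be the number of bond directions, here 2, and write

$$J_a=\frac{1+\delta_a}{\nu}\quad(a\le\nu),\qquad\sum_a\delta_a=0,\qquad\delta^2=\sum_a\delta_a^2 .$$

A bar marks the isotropic lattice with the same $\nu$ and $\sigma$. We measure both responses in the same way:

$$\Delta_F=\sup_E|\mathcal A-\bar{\mathcal A}|,\qquad\Delta_\rho=\sup_E|\mathcal N-\bar{\mathcal N}| .$$

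Put $\Psi(x)=\sup_y[\Phi(y+x)-\Phi(y)]$. This function is Lipschitz, behaves as $x\max\Phi'$ for small $x$, and tends to 1 for large $x$.

**Theorem 3.** *There is a $\delta_0>0$ such that the following holds for $\delta\le\delta_0$.*

*(i) For $\sigma\le1/10$,*

$$\Delta_F=\Psi(x)+O(\delta^2+\sigma^{1/3}\ell^C),\qquad x=2\ell\Big(1-\sqrt{1-\tfrac{\delta^2}{\nu(\nu-1)}}\Big), \tag{20}$$

$$\Delta_\rho\ge c\delta-C\sigma^2\ell^5. \tag{21}$$

*(ii) There are absolute constants $c_F,c_\rho>0$ such that, for large $\sigma$,*

$$\Delta_F=\big[c_F+O(\sigma^{-1})\big]\frac{\delta^2}{\nu^2\sigma^2},\qquad\Delta_\rho=\big[c_\rho+O(\sigma^{-1})\big]\frac{\delta^2}{\nu^2\sigma^2}. \tag{22}$$

*Proof.* We use two facts about the ideal band.

- All critical points of $\bar\varepsilon$ are nondegenerate.
- There are exactly $\nu$ saddle points. They are equivalent by symmetry when $\delta=0$, and their energies are $E_a=4(1-J_a)$.

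For the rectangular lattice both facts are immediate, the saddles being $(0,\pi)$ and $(\pi,0)$.

*Absorption.* The Morse lemma at $k=0$, with $J$ as a parameter, gives

$$-E_c/\Gamma=\ln(1/\Gamma)+\beta(J)+O(\sigma^2\ell),$$

where $\beta$ is smooth. It is symmetric in $J_1,\dots,J_\nu$, so $\beta(J)-\beta(\bar J)=O(\delta^2)$. Also

$$\bar\Gamma/\Gamma=\sqrt{D/\bar D}=\sqrt{1-\delta^2/[\nu(\nu-1)]}.$$

It follows that

$$b:=(\bar E_c-E_c)/\Gamma=x+O(\delta^2+\sigma^2\ell). \tag{23}$$

By Theorem 1(ii), $\Delta_F$ equals $\sup_y|\Phi(y)-\Phi((y-b)\Gamma/\bar\Gamma)|$ up to $O(\sigma^{1/3}\ell^C)$. Since $y\Phi'(y)$ is bounded, dropping the factor $\Gamma/\bar\Gamma$ costs $O(\delta^2)$. This proves (20).

*Density of states.* Let $\mathcal N_0$ be the integrated density of states without disorder. Its singularities are those of van Hove [13]. By the Morse lemma, its increment over an interval of length $\eta\le1$ is at most $C\eta\ln(2/\eta)$. Near the common saddle energy $\bar E$ of the isotropic lattice,

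$$\mathcal N_0(E)=B(E,J)-\sum_{a\le\nu}A_a(E,J)(E-E_a)\ln|E-E_a|,$$

where $B$ and the $A_a$ are smooth and $A_a(\bar E,\bar J)=A>0$.

Put $E=\bar E+\delta y$ and $E_a=\bar E+\delta y_a$. Then $\sum y_a=0$ and $\sum y_a^2=16/\nu^2$. The terms in $\delta\ln\delta$ cancel, and for $|y|\le5$,

$$\mathcal N_0-\bar{\mathcal N}_0=\text{const}-A\delta\Big[\sum_a(y-y_a)\ln|y-y_a|-\nu y\ln|y|\Big]+O(\delta^2|\ln\delta|),$$

with a constant independent of $y$. The bracket is not constant, because its derivative diverges at each nonzero $y_a$. By compactness its oscillation is bounded below, so $\sup|\mathcal N_0-\bar{\mathcal N}_0|\ge c\delta$.

To restore the disorder, take a torus with $N=\lceil\sigma^{-5}\rceil$. Its averaged counting function per site differs from the infinite-lattice one by $O(1/N)$. This is seen by cutting a large torus into such blocks, which is a perturbation of rank $O(N)$ per block.

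Fix $E$, and put $\eta=\sigma^2\ell^4$ and $g=(|\varepsilon-E|+\eta)^{-1/2}$. The bound on the increments of $\mathcal N_0$ gives $\langle g^2\rangle\le C\ell^2$. For small $\sigma$, (14) then gives $\|gVg\|\le\frac12$ with probability at least $1-\sigma^{10}$. Equivalently,

$$\pm V\le\tfrac12(|\varepsilon-E|+\eta).$$

Thus $H-E$ is negative on the subspace $\varepsilon<E-\eta$ and positive on the subspace $\varepsilon>E+\eta$. The min–max principle yields

$$\mathcal N_0(E-\eta)-C\sigma^5\le\mathcal N(E)\le\mathcal N_0(E+\eta)+C\sigma^5 .$$

Hence $\sup|\mathcal N-\mathcal N_0|\le C\sigma^2\ell^5$ for both lattices, which proves (21).

*Strong disorder.* With $s=\sigma t$, (3) reads $e^{2it}\hat F(t)=\sum_m\sigma^{-m}P_m(J,s)$, where $P_m$ is a symmetric polynomial in $J$. An $m$-step path has $\sum T_x^2\ge t^2/(m+1)$. For complex $J$ with $\sum|J_a|\le2$, it follows that

$$|P_m|\le\frac{(4|s|)^m}{m!}e^{-s^2/(2m+2)},\qquad\int|P_m|\frac{ds}{|s|}\le C^m\quad(m\ge1).$$

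By symmetry and Cauchy's estimate, the corresponding integral of $|P_m(J,s)-P_m(\bar J,s)|$ is at most $C^m\delta^2$. The terms $m=0,1$ do not depend on the $\delta_a$.

Two-step paths have total weight 4, of which $2\sum J_a^2$ belongs to closed paths. Therefore

$$P_2(J,s)-P_2(\bar J,s)=-\frac{2\delta^2s^2}{\nu^2}\,[K_2(s)-K_3(s)].$$

Here $K_2$ and $K_3$ are the integrals over $t_0+t_1+t_2=1$ of $e^{-s^2[(t_0+t_2)^2+t_1^2]/2}$ and $e^{-s^2(t_0^2+t_1^2+t_2^2)/2}$, respectively. For $\hat\rho$ the same argument applies with $K_3$ omitted. Fourier inversion gives (22), with

$$c_F=\frac1\pi\sup_y\Big|\int s(K_2-K_3)e^{isy}ds\Big|,\qquad c_\rho=\frac1\pi\sup_y\Big|\int sK_2e^{isy}ds\Big| .$$

Both are positive, since $0<K_2<K_3$ for $s\ne0$. ∎

## 4. Triangular lattices

The triangular lattices have all three $J_a$ positive. Those of [1] have interactions $(1,\gamma,\gamma)/(1+2\gamma)$. Theorems 1 and 2 were proved for general $J$ and apply without change. Table 1 lists the consequences.

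| Lattice | $D$ | Shape $\Phi$ as $\sigma\to0$ |
|---|---|---|
| Square | $1/4$ | always |
| Rectangular | $\lambda/(1+\lambda)^2$ | if and only if $\min(\lambda,1/\lambda)\gg\sigma^{4/3}$ |
| Triangular | $\gamma(2+\gamma)/(1+2\gamma)^2$ | if and only if $\gamma\gg\sigma^{4/3}$ |

**Table 1.** The determinant that fixes the width $\Gamma$, and the range of the common line shape.

Theorem 3 holds with $\nu=3$ once the two facts about the ideal band are checked. For equal interactions, the critical points are the solutions of $\sin k\cdot e_1=\sin k\cdot e_2=\sin k\cdot e_3$. They are the minimum at 0, the two maxima $\pm(2\pi/3,2\pi/3)$, and the three points $(0,\pi)$, $(\pi,0)$, $(\pi,\pi)$.

The quadratic part of $\varepsilon$ is $q$ at the minimum and $-q/2$ at the maxima. At each of the last three points one phase $k\cdot e_a$ vanishes and the other two equal $\pi$ modulo $2\pi$. The quadratic part there is $\frac23(k\cdot e_b)(k\cdot e_c)$, where $b,c$ are the other two indices, so these are nondegenerate saddles. They remain critical for every $J$, with energies $4(1-J_a)$.

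The family (1) also allows a comparison at arbitrary disorder. We call $J'$ *less anisotropic* than $J$ if it is a convex combination of permutations of $J$. The isotropic triangular lattice is then the least anisotropic, and the chain is the most. Moving $\lambda$ or $\gamma$ toward 1 reduces the anisotropy.

**Theorem 4.** *Let $J'$ be less anisotropic than $J$, and let $\sigma$ be arbitrary. Then $Z_{J'}(t)\le Z_J(t)$ for all $t>0$, and $\int f\,d\rho_{J'}\le\int f\,d\rho_J$ for every convex $f$. Moreover,*

$$\sup_{|f''|\le1}\Big|\int f\,d(\rho_J-\rho_{J'})\Big|=\sum_a(J_a^2-J_a'^2),\qquad\sup_{|f''|\le1}\Big|\int f\,d(F_J-F_{J'})\Big|\le\sigma^2. \tag{24}$$

*Proof.* Both inequalities between lattices follow if the quantity in question is symmetric and convex in $J$. Symmetry was noted after (1).

The function $\operatorname{Tr}f(H)$ is convex in $H$, and $H$ is affine in $J$. This proves the statement for $\rho$ when $f$ is Lipschitz. The general case follows by monotone approximation.

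For $Z$, expand (8) in powers of $\sigma^2$ and write each indicator as a Fourier integral. Then $\mathbb EI_t^n$ is an integral, with a positive weight independent of $J$, of

$$\exp\Big[-\int_0^t\varepsilon\Big(\sum_{i=1}^nk^{(i)}\mathbf 1\{r_i<s<s_i\}\Big)ds\Big].$$

The exponent is linear in $J$, so each term is convex.

Finally, $\rho_J$ has mean 2 and variance $\sigma^2+2\sum J_a^2$. The functions $E^2/2\pm f$ are convex when $|f''|\le1$, so the first supremum in (24) is attained at $f=E^2/2$. The second bound follows from Taylor's formula, since $F$ has mean zero and variance $\sigma^2$ for every $J$. ∎

## 5. Discussion

At weak disorder, anisotropy acts on the absorption through the position and the width of the line. Its effect on the shape is bounded by (7), and the shape is lost only when $J_2$ falls to the order of $\sigma^{4/3}$. The density of states behaves differently. For any fixed small $\delta\ne0$, its limit as $\sigma\to0$ has at least two logarithmic peaks, where the isotropic lattice has one. No shift or rescaling removes that difference.

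Theorem 3 gives the size of the effect reported in [1]. For any $\epsilon>0$, as $\sigma\to0$,

$$\Delta_F/\Delta_\rho\to0\qquad\text{when}\qquad\sigma^{1/3-\epsilon}\le\delta\ll1/\ln(1/\sigma).$$

In the range $\sigma^{1/6-\epsilon}\le\delta\ll\ell^{-1/2}$, the absorption response is

$$\Delta_F\sim\frac{\max\Phi'}{\nu(\nu-1)}\,\delta^2\ln(1/\sigma).$$

The conclusion of [1] does not hold at all disorder strengths. When $\delta^2\ln(1/\sigma)\to\infty$, the red shift (23) exceeds any fixed number of line widths, and Theorem 1 gives $\Delta_F\to1$. At strong disorder, (22) shows that the two spectra respond at the same order. These comparisons keep the total interaction fixed. For triangular lattices this differs at order $\delta^2$ from the fixed band width used in [1].

Our constants have not been evaluated, so the asymptotic results do not certify the numerical curves of [1] at intermediate disorder; Theorem 4 does apply there. The estimate (7) concerns integrated spectra, and we do not claim that its exponent is optimal. For $\delta$ below about $\sigma^{1/3}$, the error in (20) is too large to compare the two responses.
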